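\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\streq}{\mathrel{\text{``$=$''}}}

\begin{document}
\title{Bailey pairs and the Gukov--Manolescu conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gukov and Manolescu conjectured that the large color expansion of the colored Jones polynomial can be resummed to a two-variable series with integer coefficients. We decide this for all two-bridge knots, and more generally for all knots obtained by plumbing twisted annuli along a tree. The asymptotic form of the conjecture holds for all of them. The form with coefficientwise Borel summation holds exactly when no annulus has two or more negative twists, and so is false in general. The proofs rest on a strange identity which evaluates a Bailey pair at the index $-1$.
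\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Two sequences $(\alpha_n)$ and $(\beta_n)$ form a \emph{Bailey pair} relative to $a$ if
\[
\beta_n=\sum_{k=0}^n\frac{\alpha_k}{(q)_{n-k}(aq)_{n+k}}\qquad(n\geq0),
\]
where $(a)_n=(a;q)_n=(1-a)(1-aq)\cdots(1-aq^{n-1})$. The Bailey lemma turns one such pair into another, so that a single identity generates an infinite family \cite{An}. Lovejoy \cite{Lo} discovered that this mechanism also governs the \emph{strange identities} of Zagier \cite{Za} and Hikami \cite{Hi}. In a strange identity, a formal series attached to a root of unity $\zeta$ is the asymptotic expansion of a function of $q=\zeta e^{-t}$ as $t\to0^+$. We denote this relation by $\streq$. Lovejoy's method is to find a Bailey pair behind the relation and then iterate, the decisive step being a lemma which shifts the index of $\beta_n$. For later applications see \cite{LOS,LS}.

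We apply this method to a problem about knots. Let $J_N(q)$ be the colored Jones polynomial of a knot $K$ for the $N$-dimensional color, equal to $1$ for the unknot. Let $\zeta$ have order $r$ and put $q=\zeta e^{-t}$. By Habiro's cyclotomic expansion \cite{Ha}, there is a series $\cJ_\zeta(x,t)\in\C[[x-1,t]]$ with
\begin{equation}\label{Jdef}
\cJ_\zeta(q^N,t)=J_N(q)\quad\text{for all positive $N$ divisible by $r$.}
\end{equation}
It is unique, since the lowest homogeneous part of the difference of two such series would vanish on infinitely many lines. Rozansky \cite{Ro} proved that the coefficient of each power of $t$ in $\cJ_1$ is a rational function of $x$. Expanding these functions at $x=0$, we write
\[
\cJ_1(x,t)=\sum_n f_n(t)x^n,\qquad f_n(t)\in\mathbb{Q}[[t]].
\]

Gukov and Manolescu \cite[Conjectures 1.5 and 1.6]{GM} conjectured that, for every knot, Borel resummation turns $\cJ_1$ into a series in $x$ and $q$ with integer coefficients which obeys the recurrence of $J_N$. (They also multiply by $x^{1/2}-x^{-1/2}$ and antisymmetrize, which we omit.) Let $\cC$ be the ring of series in $\Z((q))$ which converge for $0<|q|<1$. By a \emph{recurrence} we mean a relation $\sum_iA_i(q^N,q)J_{N+i}(q)=B(q^N,q)$, valid for all $N\geq1$, where $A_i$ and $B$ are Laurent polynomials over $\Z$. A series $F$ satisfies it if $\sum_iA_i(x,q)F(q^ix,q)=B(x,q)$. Read one power of $x$ at a time, the conjecture has an asymptotic form and a Borel form.
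\begin{itemize}
\item[(A)] Some $F\in\cC((x))$ satisfies every recurrence, and its coefficient of $x^n$ is asymptotic to $f_n(t)$ for every $n$ as $q=e^{-t}\to1$.
\item[(B)] For $t>0$, a Borel sum (lateral or median) of each $f_n(t)$ belongs to $\cC$.
\end{itemize}

Torus knots and the figure-eight knot were treated in \cite{GM}. Park proved the conjecture for positive braid knots \cite{Pa1} and then for closures of homogeneous braids \cite{Pa2}; see also \cite{OSSS,Pa3}. All these knots are fibered, and their $f_n$ are Laurent polynomials in $q$, so there is nothing to resum. For non-fibered knots the $f_n$ can diverge. Park proposed formulas involving false theta functions for double twist knots \cite{Pa1,Pa2}, and related series are studied in \cite{EGG,GGMW}. We know of no earlier proof of (A) or (B) for an infinite family of non-fibered knots.

Take a finite tree with a nonzero integer $a_v$ at each vertex $v$. To $v$ attach an unknotted annulus with $a_v$ full twists, where $a_v=1$ gives the positive Hopf band, and plumb the annuli together along the edges. If the resulting surface has connected boundary $K$, we call $K$ an \emph{even arborescent knot}. This happens exactly when the tree has a perfect matching, so the number of vertices is an even number $2g$. The knot has genus $g$, and it is fibered only when every $a_v$ is $\pm1$ \cite{Ga}. Even continued fractions show that every nontrivial two-bridge knot arises from a path.

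To state the result, put
\[
\sigma_m=(xq)_m(q/x)_m,\qquad p_m(j)=\frac{q^m(q^{-j})_m(q^{j+1})_m}{(q)_m},\qquad\omega_j=q^{-j}-q^{j+1}.
\]
A product of the functions $p_m$ is a $\Z[q^{\pm1}]$-linear combination of them, by \eqref{product} below. On their span we define linear functionals by
\[
\Theta_a(p)=\sum_{j\geq0}\omega_j\,q^{aj(j+1)}p(j)\quad(a\geq1),\qquad\qquad\Theta_{-1}(p_m)=-q^{m+1}.
\]
If every $a_v\geq-1$, we set
\begin{equation}\label{Fdef}
F_K(x,q)=\frac{x^g}{q^g(1-x)^{2g}}\sum_{(m_e)}\ \prod_e\frac{q^{-m_e}}{\sigma_{m_e}}\ \prod_v\Theta_{a_v}\Big(\prod_{e\ni v}p_{m_e}\Big),
\end{equation}
where there is one summation index $m_e\geq0$ for each edge $e$.

\begin{theorem}\label{main}
Let $K$ be an even arborescent knot.
\begin{itemize}
\item[($i$)] Suppose that every $a_v\geq-1$. Then $F_K\in x^g\cC[[x]]$. At every root of unity $\zeta$, the coefficients of $\cJ_\zeta$ are rational in $x$, and after expanding them at $x=0$ we have
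\begin{equation}\label{strange}
F_K(x,q)\streq\cJ_\zeta(x,t)
\end{equation}
coefficientwise in $x$. Moreover, the coefficient of $x^n$ in $F_K$ is the median Borel sum of $f_n$, and $F_K$ satisfies every recurrence. Thus \textup{(A)} and \textup{(B)} hold.
\item[($ii$)] Suppose that some $a_v\leq-2$. Then no lateral or median Borel sum of $f_g$ is a power of $q$ times a Laurent series converging for $0<|q|<1$. Thus \textup{(B)} fails.
\item[($iii$)] Statement \textup{(A)} holds whatever the weights. In particular, it holds for every two-bridge knot.
\end{itemize}
\end{theorem}

The knot $8_3$ has weights $(2,-2)$ and is its own mirror image. It is therefore a counterexample to (B) on both sides of the unit circle. Part ($i$) also has a consequence at $t=0$. Willetts \cite{Wi} showed that $\cJ_\zeta(x,0)$ is the suitably normalized ADO polynomial divided by $\Delta_K(x^r)$, where $\Delta_K$ is the Alexander polynomial. Hence the radial limits of $F_K$ give the ADO invariants of these knots, as conjectured in \cite{GHN}.

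In Section 2 we extend Bailey pairs to negative indices and use Lovejoy's lemma to prove the basic strange identity. The use of negative indices is inspired by Park's inverted Habiro series \cite{Pa2}. Section 3 constructs a transform of Bailey pairs which models plumbing, and Section 4 uses it to compute $\cJ_\zeta$. Theorem \ref{main} is proved in Section 5, and Section 6 contains some remarks.

\section{Bailey pairs and partial theta functions}

We need only Bailey pairs relative to $q^\epsilon$ with $\epsilon\in\{0,1\}$. Put
\[
p^{(\epsilon)}_m(j)=\frac{q^m(q^{-j})_m(q^{j+\epsilon})_m}{(q)_m},
\]
so that $p_m^{(1)}=p_m$. Let $(\alpha^\circ_j,\delta_{j,0})$ be the unit Bailey pair. Bailey inversion \cite{An} says that $\alpha_j=\alpha_j^\circ h(j)$ and $\beta_m=h_m/(q)_m$ form a Bailey pair if and only if
\begin{equation}\label{expand}
h(j)=\sum_{m\geq0}h_m\,p^{(\epsilon)}_m(j)\qquad(j\geq0).
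\end{equation}
Since $p^{(\epsilon)}_m(j)=0$ for $m>j$ and $p^{(\epsilon)}_j(j)\neq0$, every function $h$ has exactly one such expansion. We identify the Bailey pair with $h$ and call the $h_m$ its coefficients.

One step along the Bailey chain multiplies $h$ by $T(j)=q^{j^2+\epsilon j}$. Starting from the unit pair, it gives $\beta_m=1/(q)_m$. If a bar denotes $q\mapsto1/q$, then directly from the definition of $p^{(\epsilon)}_m$,
\begin{equation}\label{bar}
(\overline h)_m=(-1)^mq^{-m(m+1)/2-\epsilon m}\,\overline{h_m}.
\end{equation}
Therefore
\begin{equation}\label{Tcoeff}
T_m=1,\qquad(T^{-1})_m=(-1)^mq^{-m(m+1)/2-\epsilon m}.
\end{equation}

Lovejoy's shift lemma passes from a pair relative to $a$ to a pair relative to $aq$, replacing $\beta_m$ by $(1-q^{m+1})\beta_{m+1}$. For $a=1$ it reads as follows.

\begin{lemma}[{\cite[Lemma 3.4]{Lo}}]\label{shift}
If $\Phi=\sum_m\Phi_mp_m^{(0)}$ and $h=\sum_m\Phi_{m+1}p_m$, then
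\[
\omega_jh(j)=\Phi(j)-\Phi(j+1).
\]
\end{lemma}

This is also easy to check directly, since $p^{(0)}_{m+1}(j)-p^{(0)}_{m+1}(j+1)=\omega_jp_m(j)$. The lemma suggests that $\sum_j\omega_jh(j)$ telescopes to $\Phi_0$, which ought to be called $h_{-1}$. Our first task is to make sense of this.

We begin with products. The $q$-Pfaff--Saalsch\"utz sum \cite{GR} gives
\[
(Ay)_n(A/y)_n=\sum_{l=0}^n\frac{(q)_n}{(q)_l(q)_{n-l}}(A/B)^l(ABq^l)_{n-l}(A/B)_{n-l}(By)_l(B/y)_l.
\]
Taking $A=q^{\epsilon/2}$, $B=Aq^m$, $y=Aq^j$ and $k=n-l$, we obtain
\begin{equation}\label{product}
p^{(\epsilon)}_mp^{(\epsilon)}_n=\sum_{k=0}^{\min(m,n)}(-1)^kq^{k(k+1)/2-mn}\,\frac{(q^{m+n-k+\epsilon})_k\,(q)_{m+n-k}}{(q)_k(q)_{m-k}(q)_{n-k}}\;p^{(\epsilon)}_{m+n-k}.
\end{equation}

Now fix $\zeta$ of order $r$, put $q=\zeta e^{-t}$, and let $\kk$ be a field containing $\C$. Let $\cA_\epsilon$ be the set of functions \eqref{expand} with all $h_m\in\kk[[t]]$. The coefficients in \eqref{product} lie in $\Z[q^{\pm1}]$, so $\cA_\epsilon$ is a ring. For $0\leq s<r$ put
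\[
h^{[s]}(u)=\sum_{i\geq0}h_{ri+s}\frac{u^i}{i!}.
\]
We say that $h$ has \emph{type} $\lambda\in\kk$ if every $h^{[s]}$ lies in $e^{\lambda u}\kk[u][[t]]$. Type $0$ means that, modulo any power of $t$, only finitely many $h_m$ are nonzero. For $\lambda\neq0$, type $\lambda$ means that
\begin{equation}\label{typeform}
h_{ri+s}=\lambda^i\pi_s(i)\quad\text{with }\pi_s\in\kk[i][[t]].
\end{equation}
In that case we use \eqref{typeform} to define $h_m$ for all $m\in\Z$, and for $\epsilon=1$ we put
\[
\Lambda(h)=h_{-1}.
\]
An identity between two sequences of the form \eqref{typeform} which holds for $m\geq0$ holds for all $m\in\Z$. By \eqref{Tcoeff} and the equality $(-1)^r\zeta^{r(r+1)/2}=-1$, the function $T^{\pm1}$ has type $\pm1$.

\begin{lemma}\label{prodlemma}
Modulo any power of $t$, each $(gh)^{[s'']}$ is a finite linear combination, with complex coefficients independent of $g$ and $h$, of terms
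\[
t^lu^d\cdot\partial_u^b\,g^{[s]}\cdot\partial_u^{b'}h^{[s']}.
\]
Consequently, if $g$ has type $\lambda$ and $h$ has type $\mu$, then $gh$ has type $\lambda+\mu$.
\end{lemma}

\begin{proof}
We have
\[
\prod_{n=1}^r(1-q^{rl+n})\in r^2t\,(l+1)\big(1+t\,\C[l][[t]]\big).
\]
Take the logarithm of the last factor and sum over $0\leq l<i$. This shows that, for $0\leq s<r$,
\begin{equation}\label{poch}
(q)_{ri+s}=(r^2t)^i\,i!\,U_s(i)\quad\text{with $U_s$ a unit of }\C[i][[t]].
\end{equation}
In \eqref{product}, fix $k$ and write $m-k=ri+s$, $n-k=ri'+s'$ and $s+s'+k=rd+s''$, where $0\leq s,s',s''<r$. Then $d\geq\lfloor k/r\rfloor$. The factor $(q)_k$ is $t^{\lfloor k/r\rfloor}$ times a unit, and $(q^{m+n-k+\epsilon})_k$ is divisible by $t^{\lfloor k/r\rfloor}$. By \eqref{poch}, the coefficient in \eqref{product} is
\[
\frac{(i+i'+d)!}{i!\,i'!}\,t^{\lfloor k/r\rfloor}\pi(i,i')\quad\text{with }\pi\in\C[i,i'][[t]].
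\]
These terms contribute
\[
t^{\lfloor k/r\rfloor}u^d\sum_{i,i'\geq0}\pi(i,i')\,g_{ri+s+k}\frac{u^i}{i!}\;h_{ri'+s'+k}\frac{u^{i'}}{i'!}
\]
to $(gh)^{[s'']}$. The shifts by $k$ are produced by powers of $\partial_u$, and the powers of $i$ and $i'$ by $u\partial_u$. Only finitely many $k$ contribute modulo a given power of $t$.
\end{proof}

In particular, $T^a$ has type $a$ for every integer $a$.

\begin{lemma}\label{moments}
If $h\in\cA_1$ has nonzero type, then
\[
\Lambda(p_nh)=(-1)^nq^{n(n+1)/2}h_{-1-n}\qquad(n\geq0).
\]
\end{lemma}

\begin{proof}
Put $c(j)=q^{-j}+q^{j+1}$ and $L_k=-q^k(c-c(k))$. Then $p_n=q^nL_0\cdots L_{n-1}/(q)_n$. It follows that
\[
(ch)_m=c(m)h_m+(1-q^{-m})h_{m-1}
\]
for $m\geq0$, and hence for all $m\in\Z$. Since $c(-1-k)=c(k)$, this gives
\[
(L_kh)_{-1-k}=-q^k(1-q^{k+1})h_{-2-k}
\]
for any $h$ of nonzero type. Applying this for $k=0,\dots,n-1$ in turn proves the lemma.
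\end{proof}

The next result is the strange identity on which the paper is based. It can be viewed as an analogue for Bailey pairs of Ramanujan's master theorem.

\begin{proposition}\label{key}
Let $a\geq1$ or $a=-1$, and let $p$ be a $\Z[q^{\pm1}]$-linear combination of the $p_m$. Then at every root of unity,
\[
\Theta_a(p)\streq\Lambda(T^ap).
\]
\end{proposition}

\begin{proof}
For $a=-1$, Lemma \ref{moments} and \eqref{Tcoeff} give $\Lambda(T^{-1}p_n)=-q^{n+1}$, so the two sides are equal.

Let $a\geq1$. We first bound $\Theta_a(p_m)$. For $t>0$ we have $|1-q^n|\leq2e^{t|n|}$, and $|1-q^n|\leq t|n|e^{t|n|}$ if $r\mid n$. The numerator of $p_m(j)$ has at least $2\lfloor m/r\rfloor$ factors of the second kind, and $|(q)_m|\asymp t^{\lfloor m/r\rfloor}$. Hence
\[
|p_m(j)|\ll_m\big(t(j+m)^2\big)^{\lfloor m/r\rfloor}e^{2mt(j+m)}.
\]
Summing against $|\omega_j|e^{-atj(j+1)}$ gives, for each fixed $m$,
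\begin{equation}\label{bound}
\Theta_a(p_m)=O(t^{-1/2}).
\end{equation}

Now take $\kk=\C$ and $h=T^ap$. Define $\Phi\in\cA_0$ by $\Phi_m=h_{m-1}$ for $m\geq0$. It has type $a$, so $q^{-aj^2}\Phi(j)$ has type $0$ by Lemma \ref{prodlemma}. Given $M$, we can therefore choose a finite $\C[t]$-linear combination $\varphi$ of the $p_m^{(0)}$ such that
\[
\Phi^\flat(j):=q^{aj^2}\varphi(j)\quad\text{satisfies}\quad\Phi^\flat\equiv\Phi\pmod{t^M\cA_0}.
\]
Let $h^\flat=\sum_m\Phi^\flat_{m+1}p_m$, so that $h^\flat\equiv h\pmod{t^M\cA_1}$. By Lemma \ref{shift},
\begin{equation}\label{telescope}
\omega_jh^\flat(j)=\Phi^\flat(j)-\Phi^\flat(j+1)=q^{aj(j+1)}\big(q^{-aj}\varphi(j)-q^{a(j+1)}\varphi(j+1)\big).
\end{equation}
The last factor is a Laurent polynomial in $q^j$. It changes sign under $j\mapsto-1-j$, because $\varphi(-j)=\varphi(j)$. So it is $\omega_j$ times a polynomial in $c(j)$.

Thus $h-h^\flat=T^a\sum_m\rho_mp_m$, where the sum is finite and the $\rho_m$ are meromorphic at $t=0$. Since $T^{-a}\in\cA_1$, each $\rho_m$ is $O(t^M)$. For small $t>0$ we may sum \eqref{telescope} over $j$. Using \eqref{bound}, we get
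\[
\Theta_a(p)=\Phi^\flat(0)+\sum_m\rho_m\Theta_a(p_m)=\Phi^\flat(0)+O(t^{M-1/2}).
\]
Finally $\Phi^\flat(0)=\Phi^\flat_0\equiv\Phi_0=\Lambda(h)\pmod{t^M}$, and $M$ is arbitrary.
\end{proof}

\section{More on Bailey pairs}

From now on $\epsilon=1$. We first show that $\Lambda$ can sometimes be applied term by term.

\begin{lemma}\label{termwise}
Let $\kk=\C((y))$ with the $y$-adic absolute value. Suppose that $g$ has type $\lambda$ and $h$ has type $\mu$, where $|\lambda|<|\mu|$. Then
\[
\Lambda(gh)=\sum_{n\geq0}g_n\Lambda(p_nh),
\]
the coefficient of each power of $t$ converging in $\kk$.
\end{lemma}

\begin{proof}
For $\nu\neq0$ define a linear functional on $e^{\nu u}\kk[u]$ by $I(u^ke^{\nu u})=(-1)^kk!\,\nu^{-k-1}$. Setting $i=-1$ in \eqref{typeform} shows that $\Lambda(f)=I(f^{[r-1]})$ for $f$ of type $\nu$.

By Lemma \ref{prodlemma}, each $t$-coefficient of $\Lambda(gh)$ is a finite sum of terms $I(GH)$. Here $G\in e^{\lambda u}\kk[u]$ is a derivative of a $t$-coefficient of some $g^{[s]}$, and $H\in e^{\mu u}\kk[u]$ does not depend on $g$. The corresponding coefficient on the right-hand side is obtained by expanding $G$ in powers of $u$ and applying $I$ to each term. So it suffices to check that
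\[
I(u^ke^{(\lambda+\mu)u})=\sum_{i\geq0}\frac{\lambda^i}{i!}I(u^{k+i}e^{\mu u}).
\]
This is the binomial expansion of $(\mu+\lambda)^{-k-1}$.
\end{proof}

Now suppose that $\kk$ contains $\C(x)$, and put
\[
z=x+x^{-1}-2,\qquad Z=x^r+x^{-r}-2.
\]
For $h$ of nonzero type, define a new Bailey pair $\cF h$ by
\begin{equation}\label{Ftransform}
(\cF h)_m=\frac{q^{-m}}{\sigma_m}\Lambda(p_mh)\qquad(m\geq0).
\end{equation}

\begin{lemma}\label{inversion}
If $h$ has type $\lambda\neq0$, then $\cF h$ has type $1/(\lambda Z)$, and $\cF\cF h=qz\,h$.
\end{lemma}

\begin{proof}
Define $D_m$ for all $m\in\Z$ by $D_0=1$ and $D_m=(x+x^{-1}-q^m-q^{-m})D_{m-1}$. Then $D_mD_{-1-m}=1/z$, and $\sigma_m=(-1)^mq^{m(m+1)/2}D_m$ for $m\geq0$. For fixed $s$ we have
\[
D_{r(l+1)+s}/D_{rl+s}\in Z\big(1+t\,\C(x)[l][[t]]\big).
\]
As in the proof of \eqref{poch}, it follows that $D_{ri+s}$ is $Z^i$ times a unit of $\C(x)[i][[t]]$, with the same formula for all $i\in\Z$. By Lemma \ref{moments},
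\[
(\cF h)_m=q^{-m}h_{-1-m}/D_m\qquad(m\geq0).
\]
So $\cF h$ has type $1/(\lambda Z)$, and the last formula holds for all $m\in\Z$. Applying it twice gives $(\cF\cF h)_m=q\,h_m/(D_mD_{-1-m})=qz\,h_m$.
\end{proof}

Two applications of $\cF$ remove the denominators $\sigma_m$. This will allow us to set $x=q^N$.

\begin{lemma}\label{double}
Let $\kk=\C((x-1))$ and $R=\C[[x-1]]$. Suppose that $g$ has type $\mu\in R$ and $h$ has type $\lambda\in R\setminus\{0\}$. Then $f=(qz)^{-1}\cF(g\cdot\cF h)$ is defined, its type lies in $R$, and
\begin{equation}\label{doubleeq}
f_m=\sum_{n\geq m}q^{n-m}\frac{\sigma_n}{\sigma_m}\,(p_mg)_n\,h_n.
\end{equation}
\end{lemma}

\begin{proof}
Since $Z$ vanishes at $x=1$, we have $|1/(\lambda Z)|>1\geq|\mu|$. So $g\cdot\cF h$ has nonzero type, and $f$ has type $\lambda/(1+\mu\lambda Z)\in R$. By Lemma \ref{termwise},
\[
\Lambda(p_mg\cdot\cF h)=\sum_n(p_mg)_n\,\Lambda(p_n\cF h).
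\]
By \eqref{Ftransform} and Lemma \ref{inversion}, $\Lambda(p_n\cF h)=q^n\sigma_n\,qz\,h_n$. Finally $(p_mg)_n=0$ for $n<m$, since $p_mg$ vanishes at every $j<m$.
\end{proof}

\section{Even arborescent knots}

Choose a root $o$ of the tree, and write $w\prec v$ if $w$ is a child of $v$. Working over $\kk=\C(x)$, define Bailey pairs recursively by
\begin{equation}\label{hv}
h_v=T^{a_v}\prod_{w\prec v}\cF h_w.
\end{equation}
By Lemmas \ref{prodlemma} and \ref{inversion}, $h_v$ has type
\[
\lambda_v=a_v+\sum_{w\prec v}\frac1{\lambda_wZ}.
\]
By induction $\lambda_v$ takes the value $a_v$ at $x=0$. So it is nonzero, and the recursion makes sense.

The colored Jones polynomial is given by a finite version of the same recursion. Put $x=q^N$. For a function $h$ on $\{0,\dots,N-1\}$, let
\[
\Lambda_N(h)=\sum_{j<N}\omega_jh(j),\qquad\cF_Nh=\sum_{m<N}\frac{q^{-m}}{\sigma_m}\Lambda_N(p_mh)\,p_m.
\]
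Define $h_v^N$ by \eqref{hv}, with $\cF_N$ in place of $\cF$.

\begin{lemma}\label{jones}
For $x=q^N$ we have $\cF_N\cF_N=qz$ and $J_N(q)=(qz)^{-g}\Lambda_N(h_o^N)$.
\end{lemma}

\begin{proof}
We use the standard recoupling calculus \cite{KR,MV}. Let $V$ be the $N$-dimensional color, and write $[n]=(q^{n/2}-q^{-n/2})/(q^{1/2}-q^{-1/2})$. The module $V\otimes V^*$ contains the irreducible module of dimension $2j+1$ once for each $0\leq j<N$. So a tangle on two antiparallel strands, with its zero framing, acts by a scalar $h(j)$ on each summand. The following rules hold.
\begin{itemize}
\item Composing tangles multiplies the functions.
\item A full twist gives $q^{j(j+1)}$. The sign of the exponent fixes our convention, under which the right-handed trefoil has $J_2=q+q^3-q^4$.
\item The closure of the tangle has normalized invariant $[N]^{-1}\sum_j[2j+1]h(j)$.
\item A quarter turn replaces $h$ by $[N]^{-1}\sum_k[2k+1]h(k)S(j,k)$. Here $S$ is the $6j$-symbol with four colors $V$, normalized by $S(j,0)=1$. It is the $q$-Racah polynomial
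\[
S(j,k)=\sum_{m=0}^{\min(j,k)}\frac{(q^{-j})_m(q^{j+1})_m(q^{-k})_m(q^{k+1})_m}{(q)_m^2(q^{1+N})_m(q^{1-N})_m}\,q^m=\sum_{m<N}\frac{q^{-m}}{\sigma_m}p_m(j)p_m(k).
\]
\end{itemize}
Since $\omega_j=(1-q)[2j+1]$, the operator $\cF_N$ is $(1-q)[N]$ times the quarter turn. Moreover $(1-q)^2[N]^2=qz$. Two quarter turns act trivially, by the orthogonality of the $q$-Racah polynomials. This gives the first claim.

In the standard diagram of $K$, the tangle of a vertex $v$ consists of $a_v$ full twists composed with the quarter-turned tangles of its children. The knot is the closure of the tangle of $o$. There are $2g-1$ quarter turns and one closure, which gives the second claim.
\end{proof}

\begin{proposition}\label{rational}
At every root of unity $\zeta$, we have $\cJ_\zeta=(qz)^{-g}\Lambda(h_o)$. In particular, $\cJ_\zeta\in\C(x)[[t]]$.
\end{proposition}

\begin{proof}
Embed $\C(x)$ in $\C((x-1))$ and let $R=\C[[x-1]]$. Fix a positive multiple $N$ of $r$. Then $x\mapsto q^N=e^{-Nt}$ defines a continuous homomorphism $R[[t]]\to\C[[t]]$.

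Let $n_v$ be the number of vertices in the subtree with root $v$, and put
\[
\tilde h_v=\begin{cases}(qz)^{-(n_v-1)/2}\,h_v,&\text{if $n_v$ is odd},\\(qz)^{-n_v/2}\,\cF h_v,&\text{if $n_v$ is even}.\end{cases}
\]
Define $\tilde h_v^N$ in the same way from $h_v^N$ and $\cF_N$. We prove by induction that $\tilde h_v$ has its type in $R$ and its coefficients in $R[[t]]$, and that at $x=q^N$ it agrees with $\tilde h_v^N$ on $\{0,\dots,N-1\}$.

In the perfect matching, $v$ is matched with its parent exactly when $n_v$ is odd. In that case $n_w$ is even for every child $w$. Hence $\tilde h_v=T^{a_v}\prod_{w\prec v}\tilde h_w$, and the claim follows from Lemma \ref{prodlemma}.

If $n_v$ is even, then exactly one child $w$ has $n_w$ odd, and
\[
\tilde h_v=(qz)^{-1}\cF(G\cdot\cF\tilde h_w),\qquad G=T^{a_v}\prod_{w'\prec v,\ w'\neq w}\tilde h_{w'}.
\]
Lemma \ref{double} applies and shows that the type of $\tilde h_v$ lies in $R$. Every term of \eqref{doubleeq} lies in $R[[t]]$, since $\sigma_n/\sigma_m$ is a Laurent polynomial. So the coefficients of $\tilde h_v$ lie in $R[[t]]$, and we may set $x=q^N$ term by term. For $m<N\leq n$, the quotient $\sigma_n/\sigma_m$ then vanishes, so for $m<N$ only the terms $n<N$ remain. On the other hand, $\cF_N\cF_N=qz$ by Lemma \ref{jones}. The computation in Lemma \ref{double}, now with finite sums, shows that the $m$th coefficient of $\tilde h_v^N$ is this same truncated sum. This completes the induction.

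Since $n_o=2g$, the coefficient of $p_0$ in $\tilde h_o$ is $(qz)^{-g}\Lambda(h_o)$. So this series lies in $R[[t]]$, and by Lemma \ref{jones} it equals $J_N(q)$ at $x=q^N$. The uniqueness in \eqref{Jdef} finishes the proof.
\end{proof}

We now expand the same rational functions at $x=0$.

\begin{proposition}\label{atzero}
In $\C((x))[[t]]$ we have
\begin{equation}\label{Jzero}
\cJ_\zeta=\frac{x^g}{q^g(1-x)^{2g}}\sum_{(m_e)}\ \prod_e\frac{q^{-m_e}}{\sigma_{m_e}}\ \prod_v\Lambda\Big(T^{a_v}\prod_{e\ni v}p_{m_e}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Embed $\C(x)$ in $\C((x))$. Then $|a_v|=1$, while the type of each $\cF h_w$ has absolute value less than $1$. Applying Lemma \ref{termwise} once for each child of $v$, we find
\[
\Lambda(p_mh_v)=\sum_{(m_w)}\ \Lambda\Big(T^{a_v}p_m\prod_{w\prec v}p_{m_w}\Big)\prod_{w\prec v}\frac{q^{-m_w}}{\sigma_{m_w}}\Lambda(p_{m_w}h_w).
\]
Start with $v=o$ and $m=0$, and substitute this formula into itself until the leaves are reached. Since $1/\sigma_m\in x^m\Z[q^{\pm1}][[x]]$, only finitely many terms contribute to each power of $x$. Proposition \ref{rational} now gives the result.
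\end{proof}

\section{Proof of Theorem \ref{main}}

The three parts use Borel summation at $\zeta=1$, so we begin with that. We need the following standard facts about resurgent series \cite{DP,Ec}. They form an algebra containing the convergent Laurent series in $t^{1/2}$. The alien derivatives $\Delta_\xi$ are derivations of this algebra and vanish on convergent series. The two lateral Borel sums and the median sum are algebra homomorphisms which send a convergent series to its sum. The three sums coincide if the Borel transform has no singularity on the positive axis. The median sum is the average of the lateral sums if all alien derivatives of the series are convergent.

For $0<k<A$, let $\psi(n)$ be $\pm1$ if $n\equiv\pm k\pmod{2A}$, and $0$ otherwise. Put
\[
\Psi_{A,k}(q)=\sum_{n>0}\psi(n)q^{n^2/4A},\qquad G(u)=\frac{\sinh((A-k)u)}{\sinh(Au)},\qquad\widehat\Psi_{A,k}(t)=\sum_{l\geq0}\frac{G^{(2l)}(0)}{l!}\Big(\frac{-t}{4A}\Big)^l.
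\]
The next lemma is well known; see \cite{CG,HLSS}. We include the proof because we need the formulas.

\begin{lemma}\label{borel}
Let $t>0$ and $0<\delta<\pi/4$. The lateral sums of $\widehat\Psi_{A,k}(t)$ and the Borel sum of $\widehat\Psi_{A,k}(-t)$ are, respectively,
\begin{equation}\label{integrals}
\sqrt{\frac A{\pi t}}\int_{e^{\pm i\delta}\R}e^{-Ay^2/t}G(iy)\,dy\qquad\text{and}\qquad\sqrt{\frac A{\pi t}}\int_\R e^{-Au^2/t}G(u)\,du.
\end{equation}
The median sum of $\widehat\Psi_{A,k}(t)$ is $\Psi_{A,k}(e^{-t})$. The alien derivatives of $\widehat\Psi_{A,k}(\pm t)$ vanish except at the points $\xi=\pm\pi^2n^2/A$ with $n\geq1$. There they equal $\kappa\,t^{-1/2}\sin(\pi kn/A)$, where $\kappa\neq0$ does not depend on $k$.
\end{lemma}

\begin{proof}
Integrating the Taylor series of $G$ term by term in \eqref{integrals} gives the stated formal series. The substitutions $\xi=Ay^2$ and $\xi=Au^2$ turn the integrals into Laplace integrals. The Borel transform of $t^{1/2}\widehat\Psi_{A,k}(\pm t)$ is thus $G(\sqrt{\mp\xi/A})/\sqrt{\pi\xi}$. Away from $0$ its only singularities are simple poles at $\xi=\pm\pi^2n^2/A$, with residues proportional to $\sin(\pi kn/A)$. This gives the alien derivatives.

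The average of the two lateral sums is a principal value along $\R$. It is therefore also the average of the integrals along $\R+i$ and $\R-i$, and these two are equal because $G$ is even. On $\R-i$ we have $G(iy)=\sum_{n>0}\psi(n)e^{-iny}$. Integrating term by term gives $\Psi_{A,k}(e^{-t})$.
\end{proof}

Let $\cO\subset\cC$ be the ring generated by $q^{\pm1}$ and all $1/(q)_m$. Put
\[
\phi_{A,k}(t)=q^{-k^2/4A}\,\widehat\Psi_{A,k}(t),\qquad\overline\phi_{A,k}(t)=\phi_{A,k}(-t).
\]

\begin{lemma}\label{span}
Let $a\geq1$ and let $p$ be a product of the $p_m$. Then $\Theta_a(p)$ is an $\cO$-linear combination of $1$ and the series $q^{-k^2/4a}\Psi_{a,k}$ with $0<k<a$. At $\zeta=1$, the series $\Lambda(T^ap)$ is the same combination of $1$ and the $\phi_{a,k}$, and $\Lambda(T^{-a}p)$ is an $\cO$-linear combination of $1$ and the $\overline\phi_{a,k}$.
\end{lemma}

\begin{proof}
The function $\omega_jp(j)$ is an $\cO$-linear combination of the functions $q^{-lj}-q^{l(j+1)}$ with $l\geq1$. We have
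\begin{equation}\label{squares}
\sum_{j\geq0}q^{aj(j+1)}(q^{-lj}-q^{l(j+1)})=q^{-(a-l)^2/4a}\sum_{j\geq0}\big(q^{(2aj+a-l)^2/4a}-q^{(2aj+a+l)^2/4a}\big).
\end{equation}
Up to finitely many terms, the last sum is $0$ or $\pm\Psi_{a,k}$, where $k\equiv\pm(a-l)\pmod{2a}$. This proves the first claim. The second follows on taking asymptotic expansions, by Proposition \ref{key} and Lemma \ref{borel}. For the third, \eqref{bar} at $m=-1$ gives
\begin{equation}\label{mirror}
\Lambda(T^{-a}p)=-q\,\overline{\Lambda(T^a\overline p)},
\end{equation}
and $\overline p$ is $\pm p$ times a power of $q$.
\end{proof}

We also note that $\cJ_1$ satisfies every recurrence. Indeed, the difference of the two sides lies in $\C[[x-1,t]]$ and vanishes at $x=q^N$ for all $N\geq1$, so it is zero. Its $t$-coefficients are rational in $x$, so we may expand at $x=0$. Each recurrence thus amounts to a family of $\Z[q^{\pm1}]$-linear relations, each involving $1$ and finitely many of the $f_n$.

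\subsection{Proof of ($i$)}
Each $p_m(j)$ lies in $\Z[q^{\pm1}]$. For fixed $m$, its degrees grow at most linearly in $j$ and its coefficients at most polynomially. So each value of $\Theta_{a_v}$ in \eqref{Fdef} lies in $\cC$. The coefficient of $x^n$ in $F_K$ is a finite $\Z[q^{\pm1}]$-linear combination of products of these values. Hence $F_K\in x^g\cC[[x]]$.

Rationality of the coefficients of $\cJ_\zeta$ is part of Proposition \ref{rational}. Comparing \eqref{Fdef} with \eqref{Jzero} and using Proposition \ref{key}, we obtain \eqref{strange}.

By Lemmas \ref{borel} and \ref{span}, the median sum of $\Lambda(T^ap)$ is $\Theta_a(p)$ for $a\geq1$. For $a=-1$ the two are the same Laurent polynomial. Median summation is a homomorphism, so it sends $f_n$ to the coefficient of $x^n$ in $F_K$. It also preserves the linear relations among the $f_n$, so $F_K$ satisfies every recurrence. \qed

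\subsection{Proof of ($ii$)}
By \eqref{Jzero},
\[
f_g=q^{-g}\prod_v\Lambda(T^{a_v}).
\]
Here $\Lambda(T)=1$ and $\Lambda(T^{-1})=-q$. For $a\geq2$, equations \eqref{squares} and \eqref{mirror} give
\[
\Lambda(T^a)=\phi_{a,a-1},\qquad\Lambda(T^{-a})=-q\,\overline\phi_{a,a-1}.
\]
So each of the three Borel sums of $f_g$ is a product of functions from Lemma \ref{borel}, up to sign and a power of $q$. In particular it is analytic for all $t>0$.

Let $t\to\infty$. By dominated convergence, the second expression in \eqref{integrals} is asymptotic to $\sqrt{A/\pi t}\int_\R G$, and $\int_\R G>0$. The first is also asymptotic to a nonzero multiple of $t^{-1/2}$, because the contour in $\int G(iy)\,dy$ can be rotated to the imaginary axis without crossing a pole. Finally $\Psi_{A,k}(e^{-t})\sim e^{-k^2t/4A}$.

At least one $a_v$ is at most $-2$. So each of the three sums of $f_g$ is asymptotic to $Ce^{\gamma t}t^{-s/2}$, with $C\neq0$, $\gamma\in\R$ and $s\geq1$. But a power of $q$ times a nonzero convergent Laurent series in $q$ is asymptotic to $C'e^{\gamma't}$, with no power of $t$. The two cannot be equal. \qed

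\subsection{Proof of ($iii$)}
Suppose that $A=ad^2$. Replacing $n$ by $dn$ shows that $\phi_{a,k}$ is a $\Z[q^{\pm1}]$-linear combination of the $\phi_{A,k'}$. So by \eqref{Jzero} and Lemma \ref{span}, all the $f_n$ lie in a ring
\[
\mathcal R=\cO\big[\,\phi_{A,k}\ (A\in P),\ \ \overline\phi_{A,k}\ (A\in P')\,\big],
\]
where $0<k<A$, and where $P$ and $P'$ are finite sets, neither of which contains two distinct integers whose ratio is a rational square.

We claim that these generators are algebraically independent over the convergent Laurent series in $t$. If not, let $Q$ be a nonzero relation of least total degree. Fix $A\in P$ and $0<n<A$, and apply $\Delta_\xi$ with $\xi=\pi^2n^2/A$. By Lemma \ref{borel} and the choice of $P$, this annihilates all generators other than the $\phi_{A,k}$. Hence, at the generators,
\[
\sum_{0<k<A}\sin(\pi kn/A)\,q^{-k^2/4A}\,\frac{\partial Q}{\partial\phi_{A,k}}=0.
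\]
The matrix $(\sin(\pi kn/A))_{0<k,n<A}$ is invertible. So every $\partial Q/\partial\phi_{A,k}$ is again a relation, and it is the zero polynomial by minimality. The points $-\pi^2n^2/A$ give the same conclusion for the $\overline\phi_{A,k}$. Thus $Q$ is a nonzero constant, which is absurd.

Next we find an element of $\cC$ asymptotic to each generator. For $\phi_{A,k}$ we take $q^{-k^2/4A}\Psi_{A,k}$. For $\overline\phi_{A,k}$ we take the following quotient, which is built from Appell--Lerch sums (compare \cite{Zw}):
\[
\mu_{A,k}(q)=\Bigg(\sum_{n\in\frac12+\Z}q^{An^2}\,\frac{q^{kn}-q^{(2A-k)n}}{1-q^{2An}}\Bigg)\Bigg/\Bigg(\sum_{n\in\frac12+\Z}q^{An^2+kn}\Bigg).
\]
The summand of the numerator is even in $n$, so the numerator lies in $q^{A/4-k/2}\,\cC$. By the triple product identity, the denominator is
\[
q^{A/4-k/2}(-q^k;q^{2A})_\infty(-q^{2A-k};q^{2A})_\infty(q^{2A};q^{2A})_\infty,
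\]
which is $q^{A/4-k/2}$ times a unit of $\cC$. Hence $\mu_{A,k}\in\cC$.

For $q=e^{-t}$, the numerator is $\sum_ne^{-Atn^2}G(nt)$. The functions $y\mapsto e^{-Ay^2}G(y\sqrt t)$ with $0<t\leq1$ form a bounded set in the Schwartz space. Poisson summation therefore shows that, up to errors smaller than every power of $t$, the numerator and denominator are
\[
\frac1t\int_\R e^{-Au^2/t}G(u)\,du\qquad\text{and}\qquad q^{-k^2/4A}\sqrt{\frac{\pi}{At}}.
\]
By \eqref{integrals}, the quotient $\mu_{A,k}$ is asymptotic to $\overline\phi_{A,k}$.

Since the generators are algebraically independent, these choices extend to a homomorphism of $\cO$-algebras $\iota\colon\mathcal R\to\cC$, and $\iota(f)$ is asymptotic to $f$ for every $f\in\mathcal R$. The map $\iota$ preserves the linear relations among the $f_n$. So $F=\sum_n\iota(f_n)x^n$ satisfies every recurrence, and (A) holds. \qed

\section{Conclusion}

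We end with three remarks. First, for a tree with two vertices of weights $a$ and $b$, the case $m=0$ of \eqref{doubleeq} gives
\[
\cJ_\zeta=\sum_{n\geq0}q^n\sigma_n\,(T^a)_n(T^b)_n.
\]
This is the cyclotomic expansion of a double twist knot; for twist knots see \cite{Ma}. By Lemma \ref{moments}, the sum in \eqref{Jzero} is the negative of the same sum taken over $n<0$. So in genus one our series is an inverted Habiro series in the sense of Park \cite{Pa2}, and Proposition \ref{key} identifies its coefficients.

Second, the obstruction in ($ii$) is the familiar fact that replacing $q$ by $1/q$ in a false theta function leads to a Mordell integral rather than a $q$-series \cite{CDGG}. Our counterexample concerns Borel summation after expansion in $x$, and we make no claim about summation at a fixed value of $x$. The series in ($iii$) depends on the choice of the $\mu_{A,k}$, and we have controlled it only at $\zeta=1$. It would be good to have a natural rule which singles out one choice.

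Finally, we have not proved (A) for knots outside the class of Theorem \ref{main}. Positive knots are a natural next case. For them one may ask whether a strange identity like \eqref{strange} always holds, although the coefficients need no longer be built from false theta functions.

\end{document}
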